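\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathcal U}
\newcommand{\ee}{\bar\epsilon}
\newcommand{\ps}{\partial_s}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{nb}{Remark}

\title{\bf An energy proof of the Merle--Zaag trapping theorem for the subconformal semilinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
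\maketitle

\begin{abstract}
Merle and Zaag described the flow of the subconformal semilinear wave equation, in similarity variables, near the Lorentz transforms of the constant equilibrium. A global solution starting there converges exponentially either to zero or to a nearby equilibrium, with bounds uniform in the Lorentz parameter, and the limit zero is excluded at non-characteristic points. We give a short proof of the whole statement, with no modulation equations and no spectral analysis of the linearized flow. If the energy never falls below that of the equilibria, one multiplier shows that the excess energy decreases geometrically. Otherwise, the solution lies in a potential well and tends to zero.
\end{abstract}

\medskip

{\bf MSC 2020 Classification}: 35L05, 35L71, 35B44, 35B40.

\medskip

{\bf Keywords}: Semilinear wave equation, blow-up, Lyapunov functional, potential well.

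\section{Introduction}

This paper concerns blow-up solutions of the focusing wave equation
\begin{equation}\label{equ}
\partial_t^2u=\Delta u+|u|^{p-1}u,\qquad (u,\partial_tu)(0)\in H^1_{\rm loc,u}\times L^2_{\rm loc,u}(\R^N),
\end{equation}
where $u$ is real-valued and the data are uniformly locally in $H^1\times L^2$. The exponent $p>1$ is subconformal, which means that
\[
\alpha=a-\frac{N-1}2>0,\quad\mbox{where }a=\frac2{p-1}.
\]

In this range, Antonini and Merle \cite{AM} found a Lyapunov functional in similarity variables, and Merle and Zaag \cite{MZ03,MZ05} used it to determine the blow-up rate. The trapping of solutions near explicit profiles was proved by Merle and Zaag in \cite{MZ07} for $N=1$ and in \cite{MZ16} for all $N$. It is the main input of their stability theory for non-characteristic points \cite{MZ15}; see \cite{Z26} for a survey. Another approach to stability, based on semigroup theory, was developed by Donninger and Sch\"orkhuber \cite{DS}; see also Ostermann \cite{O} and Liu \cite{L}. Those works use stronger norms and perturb a fixed profile, whereas \cite{MZ16} is set in the weighted energy space and is uniform over a non-compact family of profiles. To our knowledge, the original proof of the main theorem of \cite{MZ16} is the only one available. Our purpose is to give a simpler one.

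\bigskip

The statement requires some notation. A blow-up solution $u$ is defined on a maximal influence domain $D=\{0\le t<T(x)\}$, where $T$ is $1$-Lipschitz (see Alinhac \cite{A}). We call $\bar x$ non-characteristic, and write $\bar x\in\RR$, if
\begin{equation}\label{nonchar}
\{t_0\le t<T(\bar x)-\delta_0|x-\bar x|\}\subset D\quad\mbox{for some }\delta_0\in(0,1)\mbox{ and }t_0<T(\bar x).
\end{equation}
The similarity variables with vertex $(x_0,T_0)$ are
\begin{equation}\label{defw}
w_{x_0,T_0}(y,s)=(T_0-t)^au(x,t),\qquad y=\frac{x-x_0}{T_0-t},\qquad s=-\log(T_0-t),
\end{equation}
and $w_{x_0}$ stands for $w_{x_0,T(x_0)}$. In the unit ball $B$, they turn \eqref{equ} into
\begin{equation}\label{eqw}
\ps^2w-\mathcal Lw+a(a+1)w-|w|^{p-1}w=-(2a+1)\ps w-2y\cdot\nabla\ps w,
\end{equation}
where $\mathcal Lw=\rho^{-1}\dv(\rho\nabla w-\rho(y\cdot\nabla w)y)$ and $\rho(y)=(1-|y|^2)^\alpha$. We always write $W=(w,\ps w)$. The energy space $\HH$ consists of the pairs $r\in H^1_{\rm loc}\times L^2_{\rm loc}(B)$ such that
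\[
\|r\|_\HH^2=\int_B\left(r_1^2+|\nabla r_1|^2-(y\cdot\nabla r_1)^2+r_2^2\right)\rho\,dy<\infty.
\]
Equation \eqref{eqw} has the stationary solutions, or solitons,
\[
\kappa(d,y)=\kappa_0\frac{(1-|d|^2)^{a/2}}{(1+d\cdot y)^a},\qquad |d|<1,\qquad\kappa_0=(a(a+1))^{\frac1{p-1}}.
\]

\begin{thm}[Dynamics near $\pm\kappa(d)$; Merle and Zaag \cite{MZ16}]\label{main}
There are $\epsilon_0,K_0,\mu_0>0$, depending only on $N$ and $p$, with the following property. Let $w$ solve \eqref{eqw}, with $W$ continuous in time with values in $\HH$. Assume that, for some $\bar\omega=\pm1$ and $|\bar d|<1$,
\[
\ee=\|W(0)-\bar\omega(\kappa(\bar d),0)\|_\HH\le\epsilon_0.
\]
Then one of the following holds:\\
(a) $w$ is not defined on the whole of $B\times[0,\infty)$;\\
(b) $\|W(s)\|_\HH$ tends to $0$ exponentially as $s\to\infty$;\\
(c) there is $|d_\infty|<1$ such that
\begin{gather}
\|W(s)-\bar\omega(\kappa(d_\infty),0)\|_\HH\le K_0\ee\, e^{-\mu_0s}\quad\mbox{for all }s\ge0,\label{conv}\\
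\big|\artanh|\bar d|-\artanh|d_\infty|\big|+\frac{|\bar d-d_\infty|}{\sqrt{1-|\bar d|}}\le K_0\ee.\label{prox}
\end{gather}
If moreover $w(y,s)=w_{\bar x}(y,s+\sigma)$ for a blow-up solution $u$, a point $\bar x\in\R^N$ and some $\sigma\ge-\log T(\bar x)$, then (a) is excluded. If also $\bar x\in\RR$, then only (c) occurs.
\end{thm}

\begin{nb}
This is Theorem 1 of \cite{MZ16}, where the sign $\bar\omega$ in \eqref{conv} is left implicit. Our proof also tells the cases apart: a global solution is in case (c) exactly when its energy never falls below that of $\kappa_0$.
\end{nb}

The proof in \cite{MZ16} builds spectral projectors for the non-self-adjoint linearization of \eqref{eqw} and proves coercivity on their common kernel. It then modulates $N+1$ parameters and follows the solution along explicit unstable orbits, with separate estimates as $d\to0$ and as $|d|\to1$. We replace all these steps by three observations:\\
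- Lorentz transforms preserve both the static part $J$ of the energy and the norm which measures the dissipation. The only linear analysis we need concerns $J$, so it can be done at $d=0$, where the eigenfunctions are polynomials;\\
- on a time interval of length one, the solution can be compared with a \emph{fixed} soliton $\kappa$. Testing the equation against a reflection of $w-\kappa$ bounds the excess energy by the dissipation, although $\kappa$ is a saddle point of $J$;\\
- the solitons are extremals of a Sobolev inequality. There is therefore a potential well below their energy, and the unstable direction never has to be followed.

\medskip

Each of the tools has a history. Potential wells go back to Payne and Sattinger \cite{PS}, and decay through difference inequalities to Nakao \cite{Na}. Bounding the length of an orbit by its energy is the \L ojasiewicz--Simon strategy \cite{S}, used for damped waves by Haraux and Jendoubi \cite{HJ}. The expansion around a nearest extremal is that of Bianchi and Egnell \cite{BE}. Lowering the vertex of the cone is the device behind the blow-up criterion of \cite{AM}. The energy hypothesis of Proposition \ref{proptrap} already appears in the one-dimensional theorem of \cite{MZ07}. From \cite{MZ16} we keep two ideas, both proved again here: the corrected energy near zero, and the covering argument for non-degeneracy, which originates in \cite{MZ05}. The sources of the geometric and Sobolev arguments are given in the appendices.

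\medskip

Apart from textbook material, we rely on three results. The first is the local Cauchy theory for \eqref{equ} in $H^1\times L^2$ \cite{GV,LS}: solutions are unique in backward light cones, and sufficiently small data give a solution on the time interval $[0,2]$. The other two are the dissipation identity \eqref{AMid} and the Brenier--McCann theorem, stated in Appendix \ref{appsob}. Unless we say otherwise, $c$ and $C$ are positive constants depending only on $N$ and $p$.

\bigskip

The argument occupies two sections:\\
- Section \ref{secvar} gives the variational setting and the energy estimates;\\
- Section \ref{secdyn} proves Theorem \ref{main}.\\
The appendices prove the time-independent facts collected in Proposition \ref{propgeo}.

\section{A variational formulation for equation \eqref{eqw}}\label{secvar}

We first study the static energy near the solitons, then derive two estimates for the evolution.

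\subsection{The static energy around $\kappa(d)$}

Put $(f,g)_\rho=\int_Bfg\rho\,dy$ and
\[
\|v\|^2=\int_B\left(|\nabla v|^2-(y\cdot\nabla v)^2+a(a+1)v^2\right)\rho\,dy,\qquad
|v|_*^2=\int_B\frac{v^2\rho}{1-|y|^2}\,dy\ge(v,v)_\rho.
\]
Let $\HH_0$ be the Hilbert space of all $v\in H^1_{\rm loc}(B)$ with $\|v\|<\infty$, and $\langle\cdot,\cdot\rangle$ its inner product. Thus $\|r\|_\HH^2$ is comparable to $\|r_1\|^2+(r_2,r_2)_\rho$. The static energy and the energy are
\[
J(v)=\frac12\|v\|^2-\frac1{p+1}\int_B|v|^{p+1}\rho\,dy,\qquad E(r)=J(r_1)+\frac12(r_2,r_2)_\rho.
\]
We also set $\KK=\{\kappa(d)\;|\;|d|<1\}$, $M=\|\kappa_0\|^2=\int_B\kappa_0^{p+1}\rho\,dy$ and
\[
E_0=J(\kappa_0)=\Big(\frac12-\frac1{p+1}\Big)M,\qquad X(v)=\Big(\frac1M\int_B|v|^{p+1}\rho\,dy\Big)^{\frac1{p+1}}.
\]

\begin{prop}[Inequalities and symmetries in $\HH_0$]\label{propgeo}$ $\\
(i) {\bf (Hardy)} $C_c^\infty(B)$ is dense in $\HH_0$, and $\alpha|v|_*\le\|v\|$ for all $v\in\HH_0$.\\
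(ii) {\bf (Sobolev)} $MX(v)^2\le\|v\|^2$ for all $v\in\HH_0$.\\
(iii) {\bf (Invariance)} For each $\kappa\in\KK$, there is a linear bijection of $\HH_0$ which preserves $\|\cdot\|$, $|\cdot|_*$ and $X$, maps $\KK$ onto $\KK$, and sends $\kappa$ to $\kappa_0$.\\
(iv) {\bf (Parameters)} There is $c_0=c_0(N,p)>0$ such that $\|\kappa(d)-\kappa(\bar d)\|\le c_0$ implies
\[
\big|\artanh|\bar d|-\artanh|d|\big|+\frac{|\bar d-d|}{\sqrt{1-|\bar d|}}\le C\|\kappa(d)-\kappa(\bar d)\|.
\]
\end{prop}
\begin{proof}
Items (i), (iii) and (iv) are proved in Appendix \ref{apphyp}, and item (ii) in Appendix \ref{appsob}.
\end{proof}

The map $d\mapsto\kappa(d)$ is smooth from $B$ to $\HH_0$. Hence (iv) shows that, for each $\bar\kappa\in\KK$,
\begin{equation}\label{compact}
\{\kappa\in\KK\;|\;\|\kappa-\bar\kappa\|\le c_0\}\mbox{ is compact in }\HH_0.
\end{equation}
Since $p>1$, the functional $\int_B|v|^{p+1}\rho\,dy$ is $C^2$ on $L^{p+1}_\rho$, so $J$ is $C^2$ on $\HH_0$ by (ii). Clearly $J'(\kappa_0)=0$. By (iii), every $\kappa\in\KK$ satisfies $\|\kappa\|^2=M$, $J(\kappa)=E_0$ and $J'(\kappa)=0$. The orthogonal reflection of $\HH_0$ which reverses $\kappa$ is therefore
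\[
R_\kappa v=v-\frac2M\langle v,\kappa\rangle\kappa=v-\frac2M(v,\kappa^p)_\rho\,\kappa.
\]
The last expression extends $R_\kappa$ continuously to $L^2_\rho$. As $(1-|y|^2)\kappa^{p-1}\le\kappa_0^{p-1}$ and $|\kappa|_*=|\kappa_0|_*$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{boundR}
|R_\kappa v|_*\le C|v|_*.
\end{equation}
The next lemma contains all the linear analysis of the paper.

\begin{lem}[The functional $J$ near $\KK$]\label{lemJ}
There is $\delta=\delta(N,p)\in(0,c_0/2]$ such that:\\
(i) If $\kappa\in\KK$ and $\|q\|\le3\delta$, then
\[
\tfrac14\|q\|^2-C|q|_*^2\le J(\kappa+q)-E_0\le\|q\|^2.
\]
(ii) Let $\bar\kappa\in\KK$ and $\UU=\{v\;|\;\|v-\bar\kappa\|\le\delta\}$. Each $\hat v\in\UU$ has a nearest point $\kappa$ in $\KK$ for the norm $\|\cdot\|$. For all $v\in\UU$, the difference $q=v-\kappa$ then satisfies $\|q\|\le3\delta$ and
\[
J'(v)[R_\kappa q]\ge c\|q\|^2-C|v-\hat v|_*^2.
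\]
\end{lem}

\begin{proof}
In (ii), only the solitons with $\|\kappa-\bar\kappa\|\le2\delta$ compete, so a nearest point exists by \eqref{compact}. Moreover, $\|q\|\le\|v-\hat v\|+\|\hat v-\bar\kappa\|\le3\delta$. By Proposition \ref{propgeo} (iii), we may now assume in both items that $\kappa=\kappa_0$.

Put $\lambda_k=(k+a)(k+a+1)$. Since $p\kappa_0^{p-1}=\lambda_1$, we have
\[
J''(\kappa_0)[q,\phi]=\langle q,\phi\rangle-\lambda_1(q,\phi)_\rho,
\]
and (i) follows from Taylor's formula when $\delta$ is small.

For (ii), consider the operator
\[
A=-\mathcal L+a(a+1)=-\Delta+(y\cdot\nabla+a)(y\cdot\nabla+a+1).
\]
By the density of $C_c^\infty(B)$, we have $\langle P,\phi\rangle=(AP,\phi)_\rho$ for every polynomial $P$ and every $\phi\in\HH_0$. Let $\mathcal P_k$ be the space of polynomials of degree at most $k$ which are orthogonal in $L^2_\rho$ to all polynomials of degree less than $k$. If $P\in\mathcal P_k$, then $AP-\lambda_kP$ has degree less than $k$, and it belongs to $\mathcal P_k$ because $A$ is symmetric. Hence $AP=\lambda_kP$. Polynomials approximate test functions in $C^1(\bar B)$, so they are dense in $\HH_0$. Thus $\HH_0$ is the orthogonal sum of the $\mathcal P_k$, and the projection $\Pi_k$ on $\mathcal P_k$ is orthogonal for both inner products.

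We have $\mathcal P_0=\R\kappa_0$, so $R_{\kappa_0}=I-2\Pi_0$ reverses the only negative direction of $J''(\kappa_0)$:
\[
J''(\kappa_0)[q,R_{\kappa_0}q]=\sum_{k\ge0}\Big|1-\frac{\lambda_1}{\lambda_k}\Big|\,\|\Pi_kq\|^2\ge2c\left(\|q\|^2-\|\Pi_1q\|^2\right).
\]
The space $\mathcal P_1$ is spanned by the functions $\partial_{d_i}\kappa(0,y)=-a\kappa_0y_i$. Since $\|\hat v-\kappa(d)\|^2$ is minimal at $d=0$, it follows that $\Pi_1(\hat v-\kappa_0)=0$. Therefore
\[
\|\Pi_1q\|^2=\|\Pi_1(v-\hat v)\|^2\le\lambda_1(v-\hat v,v-\hat v)_\rho\le\lambda_1|v-\hat v|_*^2.
\]
Finally, $J'(\kappa_0+q)[R_{\kappa_0}q]=J''(\kappa_0)[q,R_{\kappa_0}q]+o(\|q\|^2)$, which gives (ii) for small $\delta$.
\end{proof}

\subsection{Energy estimates for equation \eqref{eqw}}

By a \emph{global solution} we mean a solution of \eqref{eqw} with $W\in C([s_0,\infty),\HH)$ for some $s_0$. When $u$ is an $H^1\times L^2$ solution in a neighborhood of the closed portion of the cone under consideration, multiplying \eqref{eqw} by $\rho\,\ps w$ gives the identity of Antonini and Merle \cite{AM} (see also \cite{MZ03}):
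\begin{equation}\label{AMid}
E(W(s_2))+2\alpha\int_{s_1}^{s_2}|\ps w|_*^2\,ds=E(W(s_1)).
\end{equation}
A global solution only provides a solution $u$ in an open cone, so we approximate it by lowering the vertex. Use \eqref{defw} with vertex $(0,0)$ to define $u$ from $w$ on $\{|x|<-t\le e^{-s_0}\}$. For small $\tau>0$, put
\[
w^\tau=w_{0,-\tau}\qquad\mbox{and}\qquad s^\tau=-\log(e^{-s}-\tau).
\]
Then $w(s)$ and $w^\tau(s^\tau)$ correspond to the same time $t$. The closed cone with vertex $(0,-\tau)$ lies in the domain of $u$, so $w^\tau$ is a global solution which satisfies \eqref{AMid}.

\begin{lem}[Dissipation and multipliers]\label{lemE}
Let $w$ be a global solution.\\
(i) For each $s\ge s_0$, $E(W^\tau(s^\tau))\to E(W(s))$ and $X(w^\tau(s^\tau))\to X(w(s))$ as $\tau\to0$.\\
(ii) For $s_0\le s_1\le s_2$,
\begin{equation}\label{diss}
E(W(s_2))+2\alpha\int_{s_1}^{s_2}|\ps w|_*^2\,ds\le E(W(s_1)).
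\end{equation}
(iii) If $I\subset[s_0,\infty)$ is a compact interval and $\phi\in C(I,\HH_0)\cap C^1(I,L^2_\rho)$, then $(\ps w,\phi)_\rho$ is absolutely continuous on $I$, and almost everywhere
\begin{equation}\label{mult}
\Big|\frac d{ds}(\ps w,\phi)_\rho-(\ps w,\ps\phi)_\rho+J'(w)[\phi]\Big|\le C|\ps w|_*\|\phi\|.
\end{equation}
\end{lem}

\begin{proof}
(i) With $\ell=T_0-t$ and $z=x-x_0$, the energy of $w_{x_0,T_0}$ at time $s=-\log\ell$ is
\begin{equation}\label{Eu}
\begin{split}
\frac{\ell^{2a-N}}2\int_{|z|<\ell}\Big[&(\ell\,\partial_tu-z\cdot\nabla u-au)^2+\ell^2|\nabla u|^2-(z\cdot\nabla u)^2\\
&+a(a+1)u^2-\frac{2\ell^2}{p+1}|u|^{p+1}\Big]\rho\Big(\frac z\ell\Big)\,dx.
\end{split}
\end{equation}
Fix $x_0=0$ and $t$, and let $\ell=-t-\tau$ increase to $\ell_0=-t$. Both $\rho(z/\ell)$ and $\ell^2|\nabla u|^2-(z\cdot\nabla u)^2$ are nonnegative and nondecreasing in $\ell$. Moreover, for $|z|<\ell$,
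\begin{gather*}
|\ell\,\partial_tu-z\cdot\nabla u-au|\le|\ell_0\partial_tu-z\cdot\nabla u-au|+(\ell_0-\ell)|\nabla u|+a|u|,\\
(\ell_0-\ell)^2|\nabla u|^2\le\ell_0^2|\nabla u|^2-(z\cdot\nabla u)^2.
\end{gather*}
Since $W(s)\in\HH$ and $w(s)\in L^{p+1}_\rho$, dominated convergence applies to the quadratic part of \eqref{Eu} and to its last term.

(ii) Write \eqref{AMid} for $w^\tau$ between $s_1^\tau$ and $s_2^\tau$, and let $\tau\to0$. Use (i) for the energies, and Fatou's lemma in the variables $(x,t)$ for the integral.

(iii) For $\phi\in C_c^\infty(B)$ independent of $s$, equation \eqref{eqw} and the relation $2a+1=2\alpha+N$ give
\[
\frac d{ds}(\ps w,\phi)_\rho+J'(w)[\phi]=\int_B\ps w\Big((2a+1)\phi+2y\cdot\nabla\phi-\frac{4\alpha\phi}{1-|y|^2}\Big)\rho\,dy.
\]
The right-hand side is bounded by $C|\ps w|_*\|\phi\|$, thanks to Hardy's inequality and to the bound $(1-|y|^2)|\nabla\phi|^2\le|\nabla\phi|^2-(y\cdot\nabla\phi)^2$. By (ii) and density, the identity extends to $\phi\in\HH_0$, and $\ps^2w\in L^2(I,\HH_0')$. The product rule gives \eqref{mult} for $\phi\in C^1(I,\HH_0)$. The general case follows by mollifying $\phi$ in time.
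\end{proof}

\section{Convergence results for equation \eqref{eqw}}\label{secdyn}

We separate the global solutions according to their energy:\\
- those whose energy falls below $E_0$ tend to zero, which cannot happen at a non-characteristic point;\\
- the others converge to a soliton if they start near one, and Theorem \ref{main} follows.

\subsection{Decay below the energy of the solitons}

\begin{prop}[Global solutions with energy below $E_0$ tend to zero]\label{propzero}
For each $E_1\in(0,E_0)$, there are $C_1,\mu_1>0$ such that every global solution with $E(W(s_0))\le E_1$ satisfies
\[
\|W(s)\|_\HH\le C_1e^{-\mu_1(s-s_0)}\quad\mbox{for all }s\ge s_0.
\]
\end{prop}

\begin{cor}[Energy at a non-characteristic point]\label{cornd}
If $\bar x\in\RR$ and $t_0$ is as in \eqref{nonchar}, then $E(W_{\bar x}(s))\ge E_0$ for all $s\ge-\log(T(\bar x)-t_0)$.
\end{cor}

We deduce the corollary first and prove the proposition afterwards.

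\begin{proof}[Proof of Corollary \ref{cornd}, given Proposition \ref{propzero}]
Constants may depend on $u$ and $\bar x$ in this proof. Take $\bar x=0$, write $T=T(0)$, and suppose that $w_{0,T}$ has energy less than $E_0$ at some time $t_1\in[t_0,T)$.

For small $|x|$, put $T_x=T-\delta_0|x|$. By \eqref{nonchar}, the set $\{(x',t)\;|\;t_1\le t<T_x,\ |x'-x|\le T_x-t\}$ lies in $D$, so $w_{x,T_x}$ is a global solution. Its energy at time $t_1$ is continuous at $x=0$, by \eqref{Eu} and dominated convergence, because $(u,\partial_tu)(t_1)$ is in $H^1\times L^2$ of a ball of radius larger than $T-t_1$. Proposition \ref{propzero} thus applies with the same $E_1$ for all small $|x|$, and gives
\begin{equation}\label{nearby}
\|W_{x,T_x}(-\log(T_x-t))\|_\HH\le C(T_x-t)^{\mu_1}\quad\mbox{for }t_1\le t<T_x.
\end{equation}

For small $\varepsilon>0$, the function $u_\varepsilon(z,t')=\varepsilon^au(\varepsilon z,T-\varepsilon+\varepsilon t')$ solves the same wave equation. Given $|z_0|\le1$, use \eqref{nearby} with $x=\varepsilon z_0$ and $t=T-\varepsilon$, so that $(1-\delta_0)\varepsilon\le T_x-t\le\varepsilon$. The norm of $\HH$ controls that of $H^1\times L^2(|y|<\frac12)$. With $r_0=(1-\delta_0)/4$, we obtain
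\[
\|(u_\varepsilon,\partial_{t'}u_\varepsilon)(0)\|_{H^1\times L^2(|z-z_0|<2r_0)}\le C\varepsilon^{\mu_1}.
\]
A finite family of these balls, independent of $\varepsilon$, covers $\{|z|\le1+r_0\}$. The data of $u_\varepsilon$ on that set therefore extend to data which tend to $0$ in $H^1\times L^2(\R^N)$. By the Cauchy theory, for small $\varepsilon$, the solution $u_\varepsilon$ extends to the cone $\{0\le t'<1+r_0-|z|\}$. This cone contains the point $(0,1)$, which corresponds to $(x,t)=(0,T)$. This contradicts the maximality of $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propzero}]
By Proposition \ref{propgeo} (ii),
\begin{equation}\label{well}
E(r)\ge\Phi(X(r_1))\quad\mbox{for all }r\in\HH,\qquad\mbox{where }\Phi(\xi)=M\Big(\frac{\xi^2}2-\frac{\xi^{p+1}}{p+1}\Big).
\end{equation}
The function $\Phi$ increases on $[0,1]$ from $0$ to $E_0$. In particular, $X(r_1)\ne1$ whenever $E(r)<E_0$.

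\medskip

{\bf Step 1: A global solution lies inside the well.}
Fix $s\ge s_0$; we show that $X(w(s))\le1$. By Lemma \ref{lemE}, for small $\tau$, the energy of $w^\tau$ is less than $E_0$ at time $s^\tau$, hence at all later times. The continuous function $X(w^\tau)$ thus avoids the value $1$ on $[s^\tau,\infty)$. It also tends to $0$. Indeed, $(0,-\tau)$ is an interior point of the domain of $u$, so
\[
MX(w^\tau(-\log\ell))^{p+1}\le\ell^{2\alpha+1}\int_{|x|<\ell}|u(x,-\tau-\ell)|^{p+1}dx\to0\quad\mbox{as }\ell\to0.
\]
Hence $X(w^\tau(s^\tau))<1$, and we let $\tau\to0$.

\medskip

{\bf Step 2: Exponential decay in the well.}
Constants may now depend on $E_1$. By Step 1, \eqref{diss} and \eqref{well}, we have $X(w(s))\le\xi_1$ for all $s\ge s_0$, where $\xi_1\in(0,1)$ solves $\Phi(\xi_1)=E_1$. Sobolev's inequality gives $\int_B|w|^{p+1}\rho\,dy\le\xi_1^{p-1}\|w\|^2$, so that
\[
J'(w)[w]\ge c\|w\|^2\qquad\mbox{and}\qquad c\|W\|_\HH^2\le E(W)\le C\|W\|_\HH^2.
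\]
For small $\eta>0$, the continuous function $H=E(W)+\eta(\ps w,w)_\rho$ is also comparable to $\|W\|_\HH^2$. From \eqref{diss}, and \eqref{mult} with $\phi=w$, we get in the sense of distributions
\[
H'\le-(2\alpha-\eta)|\ps w|_*^2-c\eta\|w\|^2+C\eta|\ps w|_*\|w\|.
\]
Fixing $\eta$ small enough yields $H'\le-2\mu_1H$ for some $\mu_1>0$. Since $H(s_0)\le CE_1$, the proposition follows.
\end{proof}

\subsection{Trapping near $\pm\kappa(d)$}

\begin{prop}[Trapping when the energy stays above $E_0$]\label{proptrap}
There are $\epsilon_1,\mu_0>0$, depending only on $N$ and $p$, with the following property. Let $\bar\kappa\in\KK$ and let $w$ be a global solution on $[0,\infty)$ such that
\[
\ee=\|W(0)-(\bar\kappa,0)\|_\HH\le\epsilon_1\qquad\mbox{and}\qquad E(W(s))\ge E_0\mbox{ for all }s\ge0.
\]
Then there is $\kappa_\infty\in\KK$ such that $\|W(s)-(\kappa_\infty,0)\|_\HH\le C\ee\,e^{-\mu_0s}$ for all $s\ge0$.
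\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{proptrap}]
Since the equation is odd, we may take $\bar\omega=1$. Assume that (a) fails, so that $w$ is global. If $E(W(s))<E_0$ for some $s$, Proposition \ref{propzero} gives (b). (Applying it again once $E(W)\le E_0/2$, we even get a rate depending only on $N$ and $p$.) Otherwise, for $\epsilon_0\le\epsilon_1$, Proposition \ref{proptrap} gives \eqref{conv} with $\kappa(d_\infty)=\kappa_\infty$. Taking $s=0$, we find $\|\kappa(d_\infty)-\kappa(\bar d)\|\le C\ee$. For small $\epsilon_0$, estimate \eqref{prox} then follows from Proposition \ref{propgeo} (iv).

Now let $w(y,s)=w_{\bar x}(y,s+\sigma)$. As $T$ is $1$-Lipschitz, $D$ contains the cone $\{0\le t<T(\bar x)-|x-\bar x|\}$, which excludes (a). If $\bar x\in\RR$, Corollary \ref{cornd} gives $E(W(s))\ge E_0>0$ for large $s$, which excludes (b).
\end{proof}

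\begin{proof}[Proof of Proposition \ref{proptrap}]
Let $\delta$ and $\UU$ be as in Lemma \ref{lemJ}. For $s\ge0$ and integers $k\ge0$, put
\[
g(s)=E(W(s))-E_0\ge0,\qquad\beta_k=\Big(\int_k^{k+1}|\ps w|_*^2\,ds\Big)^{1/2}.
\]
By \eqref{diss} and the Cauchy--Schwarz inequality, $g$ is nonincreasing and
\begin{equation}\label{beta}
2\alpha\beta_k^2\le g(k)-g(k+1),\qquad|w(s)-w(s')|_*\le\beta_k\quad\mbox{for }s,s'\in[k,k+1].
\end{equation}
Whenever $\kappa\in\KK$ and $\|w(s)-\kappa\|\le3\delta$, Lemma \ref{lemJ} (i) gives
\begin{align}
g(s)&\le\|w(s)-\kappa\|^2+(\ps w(s),\ps w(s))_\rho,\label{upper}\\
\|W(s)-(\kappa,0)\|_\HH^2&\le Cg(s)+C|w(s)-\kappa|_*^2.\label{lower}
\end{align}
For small $\epsilon_1$, we have $\|w(0)-\bar\kappa\|<\delta$, hence $g(0)\le C\ee^2$.

\medskip

{\bf Step 1: The dissipation controls the excess energy.}
Suppose that $w(s)\in\UU$ for all $s\in I=[k,k+1]$, and let $\hat\kappa_k$ be a nearest point to $w(k)$ in $\KK$. We show that
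\begin{equation}\label{key}
g(k+1)+|w(k)-\hat\kappa_k|_*^2\le C\beta_k^2.
\end{equation}
Put $q=w-\hat\kappa_k$, $R=R_{\hat\kappa_k}$ and $\chi(s)=\sin(\pi(s-k))$. Lemma \ref{lemJ} (ii) with $\hat v=w(k)$ and \eqref{beta} give, on $I$,
\[
\|q\|\le3\delta\qquad\mbox{and}\qquad c\|q\|^2\le J'(w)[Rq]+C\beta_k^2.
\]
We integrate \eqref{mult} over $I$ with $\phi=\chi^2Rq$, which vanishes at both ends. Here $\|\phi\|=\chi^2\|q\|$ and $\ps\phi=2\chi\chi'Rq+\chi^2R\,\ps w$. Using \eqref{boundR}, we obtain
\[
\int_I\chi^2J'(w)[Rq]\,ds\le C\int_I\left(|\ps w|_*^2+\chi\|q\|\,|\ps w|_*\right)ds\le C\beta_k^2+C\beta_k\Big(\int_I\chi^2\|q\|^2ds\Big)^{1/2}.
\]
The last two displays and Young's inequality yield
\[
\int_I\chi^2\|q\|^2\,ds\le C\beta_k^2.
\]
On the other hand, for $s\in I$, we have by \eqref{upper}, \eqref{beta} and Hardy's inequality
\[
g(k+1)\le g(s)\le\|q(s)\|^2+|\ps w(s)|_*^2,\qquad|w(k)-\hat\kappa_k|_*^2\le2\beta_k^2+C\|q(s)\|^2.
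\]
Multiplying these bounds by $\chi^2$ and integrating over $I$ proves \eqref{key}.

\medskip

{\bf Step 2: The solution never leaves $\UU$.}
Let $s^*=\sup\{s\ge0\;|\;w([0,s])\subset\UU\}$. If $k+1\le s^*$, then \eqref{key} and \eqref{beta} give $g(k+1)\le C(g(k)-g(k+1))$. In other words, $g(k+1)\le e^{-2\mu_0}g(k)$ for some $\mu_0=\mu_0(N,p)>0$. Since $g\ge0$, we also have $2\alpha\beta_k^2\le g(k)$ for every $k$. Therefore
\begin{equation}\label{geom}
g(k)+\beta_k^2\le C\ee^2e^{-2\mu_0k}\quad\mbox{for all integers }k\le s^*.
\end{equation}
If $s^*$ were finite, \eqref{beta} and \eqref{geom} would give
\[
|w(s^*)-\bar\kappa|_*\le|w(0)-\bar\kappa|_*+\sum_{k\le s^*}\beta_k\le C\ee.
\]
By \eqref{lower}, we would get $\|w(s^*)-\bar\kappa\|\le C\ee<\delta$ for small $\epsilon_1$. As $w$ is continuous, this contradicts the definition of $s^*$. Thus $s^*=\infty$, and \eqref{key} and \eqref{geom} hold for all $k$.

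\medskip

{\bf Step 3: Convergence.}
We have $\|\hat\kappa_k-\bar\kappa\|\le2\|w(k)-\bar\kappa\|\le2\delta$. By \eqref{compact}, a subsequence of $(\hat\kappa_k)$ converges in $\HH_0$ to some $\kappa_\infty\in\KK$ with $\|\kappa_\infty-\bar\kappa\|\le2\delta$. By \eqref{key} and \eqref{geom}, $|w(k)-\kappa_\infty|_*\to0$ along this subsequence. Hence \eqref{beta} gives, for all $s\ge0$,
\[
|w(s)-\kappa_\infty|_*\le\sum_{k\ge\lfloor s\rfloor}\beta_k\le C\ee\,e^{-\mu_0s}.
\]
Since $\|w(s)-\kappa_\infty\|\le3\delta$ and $g(s)\le g(\lfloor s\rfloor)\le C\ee^2e^{-2\mu_0s}$, estimate \eqref{lower} with $\kappa=\kappa_\infty$ finishes the proof.
\end{proof}

\appendix

\section{The Lorentz transform as a hyperbolic isometry}\label{apphyp}

This appendix proves items (i), (iii) and (iv) of Proposition \ref{propgeo}. We use the classical identification of the rays inside a light cone with hyperbolic space. Under it, the stationary form of \eqref{eqw} becomes the elliptic equation studied by Mancini and Sandeep \cite{MS}. The maps in (iii) are, up to rotations, the Lorentz transforms used in \cite{MZ07,MZ16}.

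\medskip

{\bf Step 1: Density.}
By truncation, bounded functions are dense in $\HH_0$. Let $\zeta_\varepsilon$ be a radial cut-off equal to $1$ for $|y|\le1-2\varepsilon$ and to $0$ for $|y|\ge1-\varepsilon$, with $0\le\zeta_\varepsilon\le1$ and $|\nabla\zeta_\varepsilon|\le C/\varepsilon$. Then
\[
\int_B\left(|\nabla\zeta_\varepsilon|^2-(y\cdot\nabla\zeta_\varepsilon)^2\right)\rho\,dy=\int_B(1-|y|^2)|\nabla\zeta_\varepsilon|^2\rho\,dy\le C\varepsilon^\alpha.
\]
Hence $\zeta_\varepsilon v\to v$ in $\HH_0$ for bounded $v\in\HH_0$, and it remains to mollify.

\medskip

{\bf Step 2: The three norms on hyperbolic space.}
We regard $B$ as the Klein model of $\mathbb H^N$, with metric $\frac{|dy|^2}{1-|y|^2}+\frac{(y\cdot dy)^2}{(1-|y|^2)^2}$. Its volume element, gradient and distance satisfy
\begin{gather*}
dV=(1-|y|^2)^{-\frac{N+1}2}dy,\qquad|\nabla_{\mathbb H}v|^2=(1-|y|^2)\left(|\nabla v|^2-(y\cdot\nabla v)^2\right),\\
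\cosh\dist(y,y')=\frac{1-y\cdot y'}{\sqrt{1-|y|^2}\sqrt{1-|y'|^2}},\qquad\dist(0,y)=\artanh|y|.
\end{gather*}
Put $m=a(a+1-N)$. For $U\in C_c^\infty(B)$ and smooth $f>0$, an integration by parts gives
\begin{equation}\label{subst}
Q(U):=\int\left(|\nabla_{\mathbb H}U|^2+mU^2\right)dV=\int\Big(f^2\Big|\nabla_{\mathbb H}\frac Uf\Big|^2+\frac{-\Delta_{\mathbb H}f+mf}f\,U^2\Big)dV.
\end{equation}
Let $h=(1-|y|^2)^{a/2}=(\cosh r)^{-a}$, where $r=\dist(0,y)$. On radial functions, $\Delta_{\mathbb H}=\partial_r^2+(N-1)\coth r\,\partial_r$, so that $-\Delta_{\mathbb H}h+mh=a(a+1)(1-|y|^2)h$. Note also that $h^{p+1}dV=(1-|y|^2)h^2dV=\rho\,dy$. For $v\in C_c^\infty(B)$ and $U=hv$, the choice $f=h$ in \eqref{subst} therefore gives
\begin{equation}\label{dict}
\|v\|^2=Q(U),\qquad|v|_*^2=\int U^2dV,\qquad\int_B|v|^{p+1}\rho\,dy=\int|U|^{p+1}dV.
\end{equation}
In the half-space model $\{x_N>0\}$, with metric $|dx|^2/x_N^2$, we have
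\begin{equation}\label{power}
\Delta_{\mathbb H}x_N^\nu=\nu(\nu+1-N)x_N^\nu\quad\mbox{for all }\nu\in\R.
\end{equation}
Since $m+(N-1)^2/4=\alpha^2$, the choice $f=x_N^{(N-1)/2}$ in \eqref{subst} gives $Q(U)\ge\alpha^2\int U^2dV$. Together with Step 1, this proves (i).

\medskip

{\bf Step 3: Invariance.}
The distance formula shows that
\[
h(y)\kappa(d,y)=\kappa_0\left(\cosh\dist(y,-d)\right)^{-a}.
\]
Given $\bar d$, choose an isometry $\theta$ of $\mathbb H^N$ with $\theta(0)=-\bar d$, and put $\mathcal Tv=((hv)\circ\theta)/h$. By \eqref{dict} and density, $\mathcal T$ is a bijection of $\HH_0$ which preserves the three norms. Moreover, $\mathcal T\kappa(d)=\kappa(d')$ with $d'=-\theta^{-1}(-d)$. In particular $\mathcal T\kappa(\bar d)=\kappa_0$, which proves (iii).

\medskip

{\bf Step 4: Control of the parameters.}
With the same notation, $\dist(d,\bar d)=\artanh|d'|$. Since $|\nabla\kappa(d')|\ge\frac a2|d'|\kappa(d')$, we have on $B$
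\[
\kappa_0|d'|\le\frac2a|\nabla(\kappa(d')-\kappa_0)|+|\kappa(d')-\kappa_0|.
\]
Integrating over $\{|y|<\frac12\}$ gives $|d'|\le C\|\kappa(d')-\kappa_0\|=C\|\kappa(d)-\kappa(\bar d)\|$. If $c_0$ is small, it follows that
\[
\dist(d,\bar d)\le C\|\kappa(d)-\kappa(\bar d)\|\le1.
\]
The triangle inequality bounds $\big|\artanh|d|-\artanh|\bar d|\big|$ by $\dist(d,\bar d)$. Along the geodesic from $\bar d$ to $d$, we have $\sqrt{1-|y|^2}=1/\cosh\dist(0,y)\le3\sqrt{1-|\bar d|^2}$. As the metric dominates $|dy|^2/(1-|y|^2)$, we get $|d-\bar d|\le3\sqrt{1-|\bar d|^2}\,\dist(d,\bar d)$. This proves (iv).\qed

\section{A sharp Sobolev inequality}\label{appsob}

This appendix proves item (ii) of Proposition \ref{propgeo}. In the half-space model, it becomes a sharp weighted inequality due to Bakry, Gentil and Ledoux \cite{BGL}; see also Cabr\'e and Ros-Oton \cite{CR}. We include the short transport proof of Nguyen \cite{Ng}, which adapts that of Cordero-Erausquin, Nazaret and Villani \cite{CNV}.

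\medskip

{\bf Step 1: Reduction to the half-space.}
Place the point $y=0$ at $x=(0,\dots,0,1)$. Then $\cosh r=(1+|x|^2)/(2x_N)$, so that
\[
h=x_N^aG,\qquad\mbox{where }G(x)=\Big(\frac2{1+|x|^2}\Big)^a\quad\mbox{and}\quad\nabla G=-aG^{\frac{p+1}2}x.
\]
Put $n=2a+2$, $b=n-N>0$, and $d\sigma=x_N^b\,dx$ on $\{x_N>0\}$. By \eqref{power}, the function $f=x_N^a$ satisfies $\Delta_{\mathbb H}f=mf$. With $F=Gv$, identities \eqref{subst} and \eqref{dict} give
\[
\|v\|^2=\int|\nabla F|^2d\sigma,\qquad\int_B|v|^{p+1}\rho\,dy=\int|F|^{p+1}d\sigma.
\]
The second identity is a change of variables, and the first extends to $\HH_0$ by density. In particular, both hold for $v=1$ and $F=G$.

Item (ii) says that constants minimize $\|v\|/X(v)$. By density and homogeneity, and after replacing $F$ by $|F|$, it is enough to prove that
\begin{equation}\label{goal}
\|\nabla F\|_{L^2(\sigma)}\ge\|\nabla G\|_{L^2(\sigma)}
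\end{equation}
for every Lipschitz $F\ge0$, compactly supported in $\{x_N>0\}$, with $\int F^{p+1}d\sigma=\int G^{p+1}d\sigma$.

\medskip

{\bf Step 2: Transport.}
We use the theorem of Brenier \cite{Br} and McCann \cite{Mc}:

\smallskip

{\it Let $f_1,f_2\ge0$ be integrable functions on $\R^N$ with the same positive integral and finite second moments. There is a convex function $\varphi$ whose gradient pushes $f_1dx$ forward to $f_2dx$, and $f_1=f_2(\nabla\varphi)\det D^2\varphi$ almost everywhere on $\{f_1>0\}$. Here $D^2\varphi$ is the absolutely continuous part of the distributional Hessian.}

\smallskip

We apply it to $F^{p+1}d\sigma$ and $G^{p+1}d\sigma$; the latter has a finite second moment because $G^{p+1}=O(|x|^{-2n})$ and $n>2$. Almost everywhere on $\{F>0\}$, we get $\partial_N\varphi>0$ and, by the weighted arithmetic-geometric mean inequality,
\[
\Big(\frac F{G(\nabla\varphi)}\Big)^{\frac{p+1}n}=\Big[\Big(\frac{\partial_N\varphi}{x_N}\Big)^b\det D^2\varphi\Big]^{\frac1n}\le\frac1n\Big(\operatorname{tr}D^2\varphi+b\,\frac{\partial_N\varphi}{x_N}\Big).
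\]
Let $\gamma=(p+1)(1-\frac1n)$, so that $\gamma-1=\frac{p+1}2$. Then
\begin{align*}
n\int G^\gamma d\sigma&=n\int G(\nabla\varphi)^{-\frac{p+1}n}F^{p+1}d\sigma\le\int F^\gamma\Big(\operatorname{tr}D^2\varphi+b\,\frac{\partial_N\varphi}{x_N}\Big)d\sigma\\
&\le-\gamma\int F^{\frac{p+1}2}\nabla F\cdot\nabla\varphi\,d\sigma\le\gamma\|\nabla F\|_{L^2(\sigma)}\Big(\int|x|^2G^{p+1}d\sigma\Big)^{1/2}\\
&=\frac\gamma a\|\nabla F\|_{L^2(\sigma)}\|\nabla G\|_{L^2(\sigma)}.
\end{align*}
The integration by parts uses the fact that $\operatorname{tr}D^2\varphi$ is bounded above by the distributional Laplacian of $\varphi$. To justify it, first replace $F^\gamma$ by $(F^\gamma-\varepsilon)_+$, which is compactly supported in the open set $\{F>0\}$, where $\varphi$ is locally Lipschitz. Then let $\varepsilon\to0$, using monotone convergence on the left and dominated convergence on the right.

Finally, $\dv(x_N^bx)=nx_N^b$, so another integration by parts gives
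\[
n\int G^\gamma d\sigma=-\gamma\int G^{\frac{p+1}2}x\cdot\nabla G\,d\sigma=\frac\gamma a\|\nabla G\|_{L^2(\sigma)}^2.
\]
There is no boundary term, since $b>0$ and $|x|^nG^\gamma=O(|x|^{-2a})$ at infinity. Comparing the last two displays proves \eqref{goal}.\qed

\end{document}
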